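\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\acts}{\curvearrowright}
\newcommand{\sq}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\Fi}{\mathcal{F}_{\rm int}}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\AbE}{AE}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Point-stabilisers of $\R$--trees from a maximal splitting}
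\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fioravanti described the point-stabilisers of an action on an $\R$--tree of a finitely presented group that is accessible over the arc-stabilisers, and showed in particular that they are finitely generated. We give a simpler proof of the full theorem. It consists of one count of directions and the study of one splitting with as many edges as possible. It uses neither the stabilisation theorem for indecomposable components nor deformation spaces.
\end{abstract}

\maketitle

\section{Introduction}

In a minimal action of a finitely generated group on a simplicial tree, there are finitely many orbits of edges, and finite generation passes from edge-stabilisers to vertex-stabilisers. The analogous statements for $\R$--trees are harder. Rips theory approximates an $\R$--tree by geometric ones \cite{GLP94,BF95,LP97}, but each approximation is only guaranteed to see a finitely generated part of a point-stabiliser. For small actions of free groups and free products, index inequalities overcome this problem \cite{GL95,Hor17}. Finiteness of the set of orbits of directions at branch points is also stated in \cite[Theorem~2.26]{Deb26} for superstable actions with finitely generated arc-stabilisers.

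Fioravanti \cite{Fio26} treated large arc-stabilisers by assuming \emph{accessibility}, that is, a bound on the size of the reduced splittings of the group over a given family of subgroups. The purpose of this article is to give a simpler proof of that result.

\begin{thmintro}[Fioravanti]\label{thmA}
Let a finitely presented group $G$ act minimally on an $\R$--tree $T$. Write $\cF$ for the family of arc-stabilisers and $\sE$ for the family of elliptic subgroups. Assume that:
\begin{enumerate}
\item[(i)] $G$ is accessible over $\Fi\cup\Ess(\cF,\emptyset)$;
\item[(ii)] the members of $\Fi$ are finitely generated and root-closed;
\item[(iii)] there is a bound on the length of chains in $\Fi\cup\Ess(\cF,\emptyset)$.
\end{enumerate}
Then:
\begin{enumerate}
\item every point-stabiliser of $T$ is finitely generated;
\item branch points, directions at branch points, and points $p$ with $G_p\notin\cF$ each form finitely many $G$--orbits;
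\item every subgroup that preserves neither a point nor a line of $T$ is non-elliptic in some $(\Fi\cup\Ess(\cF,\sE),\sE)$--splitting of $G$.
\end{enumerate}
\end{thmintro}

Here $\Fi$ consists of the finite intersections of members of $\cF$, and $H\leq G$ is \emph{root-closed} if $g^k\in H$ with $k\geq1$ implies $g\in H$. The members of $\Ess$ come from essential curves in quadratically hanging subgroups (Definition~\ref{def:QH}). We prove the sharper version \cite[Theorem~3.2]{Fio26}, which is Theorem~\ref{thm:main} below and is the one applied to special groups in \cite[Section~4]{Fio26}. Torsion-freeness of $G$ is assumed there, but we do not use it.

The original proof first shows that all indecomposable components of the geometric approximations stabilise, using \cite[Lemma~A.7 and Theorem~A.11]{Gui08}. It then builds these components into a class of splittings whose edge groups need not lie in $\Fi$. For this class it constructs common refinements and proves that a sequence of deformation spaces terminates. Finally, it modifies the resulting splitting at the exotic components.

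We avoid all these steps by splitting over $\Fi$ first and looking at components afterwards. The proof has two parts.
\begin{itemize}
\item A single count, made inside one approximation, bounds the number of orbits of directions and of conjugacy classes of stabilisers of stable arcs (Proposition~\ref{prop:count}).
\item We then take a splitting over $\Fi$ with as many edges as possible. Maximality prevents its vertex groups from meeting any simplicial or exotic piece with the correct arc-stabiliser. Only axial and surface pieces remain, and these cannot grow because each is its own commensurator. So one approximation already has the same elliptic subgroups as $T$ (Proposition~\ref{prop:same}), and the theorem follows.
\end{itemize}
The external inputs are the Rips theory recalled in (R1)--(R3), an index inequality for free products, and classical facts about surfaces. No result of \cite{Fio26} is assumed.

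Several ideas do come from \cite{Fio26}: bounding saturated pieces by accessibility, the remark on intersections that opens the proof of Lemma~\ref{lem:max}, and the axial case of Lemma~\ref{lem:persist}. In Proposition~\ref{prop:same}, Step~1 uses Guirardel's criterion for piecewise stability \cite[Section~1.2]{Gui08}, and Step~3 is a version of a lemma of Fioravanti and Kerr (see \cite[Lemma~2.1]{Fio26}). The picture we reach for the vertex groups is the one familiar from the structure theorems of Rips--Sela and Guirardel \cite{RS94,Gui08}, which we do not invoke.

Section~\ref{sec:prelim} collects the preliminaries and Section~\ref{sec:main} contains the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}

Actions are isometric, simplicial actions have no inversions, and arcs are non-degenerate. A \emph{direction} at a point $x$ is a germ of arcs issuing from $x$. A \emph{branch point} is a point with at least three directions. We write $G_x$ and $G_d$ for the stabilisers of a point and of a direction, and $G_I$ for the pointwise stabiliser of an arc or edge $I$.

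An \emph{$(\cF,\cH)$--tree} is a simplicial $G$--tree with edge-stabilisers in $\cF$ that is \emph{relative to} $\cH$, meaning that the members of $\cH$ are elliptic. It is a \emph{splitting} if it is minimal and not a point. We use the following standard facts freely \cite{Ser80,CM87}.
\begin{itemize}
\item If $a,b$ are elliptic with disjoint fixed sets, then $ab$ is loxodromic and its axis contains the bridge between these sets.
\item An elliptic subgroup fixes a point in each closed subtree that it preserves.
\item A finitely generated group either is elliptic or contains a loxodromic element. In the second case it has a unique minimal subtree, each arc of which is covered by finitely many axes.
\item In a splitting of a finitely generated group, there are finitely many orbits of edges, and every half-tree contains a translate of every edge. If the edge groups are finitely generated, so are the vertex groups.
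\end{itemize}

\subsection{Refinements}\label{sub:blowup}

Let $S$ be a minimal simplicial $G$--tree, with $G$ finitely generated. Cutting $S$ at its branch points divides it into \emph{natural edges}, which are compact unless $S$ is a line. All edges in a natural edge have the same stabiliser. Let $b(S)$ be the number of orbits of natural edges, so that $b=0$ for a point and $b=1$ for a line.

Let $v$ be a vertex, and let $Z$ be a simplicial $G_v$--tree in which the stabilisers of the edges at $v$ are elliptic. To \emph{blow up} $v$ is to replace it equivariantly by $Z$, attaching each edge $e$ at a vertex fixed by $G_e$ (see \cite[Lemma~4.12]{GL17}). Old edges keep their stabilisers, and the edges of $Z$ have their $G_v$--stabilisers. A subgroup of $G_v$ remains elliptic exactly when it is elliptic in $Z$.

If $Z$ is a splitting of $G_v$, then the new tree is minimal. In this case $v$ cannot have valence two, and the attaching vertices become branch points. Hence \emph{the natural edges of $S$ survive, and the translates of $Z$ contain at least $b(Z)\geq 1$ new orbits of natural edges}.

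\subsection{Accessibility}

A splitting is \emph{reduced} if no vertex-stabiliser fixes one incident edge and is transitive on the others \cite{BF91}. The group $G$ is \emph{accessible} over a family $\cA$ if its reduced splittings over $\cA$ have at most $N$ orbits of edges, for some $N$. The next lemma is our only use of this hypothesis. It replaces \cite[Lemma~2.2]{Fio26}.

\begin{lem}\label{lem:acc}
Let $G$ be finitely generated and accessible over a conjugation-invariant family $\cA$ whose chains have bounded length. There is $C\geq1$ such that every minimal simplicial $G$--tree has at most $C$ orbits of natural edges with stabiliser in $\cA$.
\end{lem}

\begin{proof}
The \emph{height} of $A\in\cA$ is the length of a longest chain in $\cA$ ending at $A$. There are finitely many heights. So it suffices to bound the number $k$ of orbits of natural edges whose stabiliser has a given height, in a splitting $S$ that is not a line. Choose an edge in one natural edge from each of these orbits, and collapse everything except the translates of the chosen edges. We show that the result is reduced, so that $k\leq N$.

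Suppose that $G_w$ fixes an edge $e$ at a vertex $w$ and is transitive on the other edges at $w$. If $e'$ is one of these, then $G_{e'}\leq G_w=G_e$, and equality holds because the heights agree. So $w$ has valence two and $G_w$ fixes both $e$ and $e'$. Branch points of $S$ collapse to branch points, since every half-tree contains a chosen edge up to translation. Thus $e$ and $e'$ come from one natural edge of $S$, and so they lie in one orbit. An element taking $e$ to $e'$ flips this natural edge. It therefore fixes $w$ without fixing $e$, a contradiction.
\end{proof}

\subsection{Surfaces}

Let $\Sigma$ be a compact hyperbolic surface. The \emph{boundary subgroups} of $\pi_1\Sigma$ are the conjugates of the fundamental groups of the components of $\partial\Sigma$. A subgroup or element is \emph{peripheral} if it is trivial or lies in a boundary subgroup. A simple closed curve is \emph{essential} if it is two-sided and every component of its complement has negative Euler characteristic. (A more generous convention would enlarge $\Ess$ and only weaken the theorem.) We need three classical facts.

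\begin{enumerate}
\item[(S1)] The group $\pi_1\Sigma$ has no splitting over peripheral subgroups relative to the boundary subgroups \cite[Theorem~III.2.6]{MS84}, \cite[Proposition~5.4]{GL17}.
\item[(S2)] An injection $\pi_1\Sigma\to\pi_1\Sigma'$ of compact hyperbolic surface groups that takes peripheral elements to peripheral elements is induced by a finite covering \cite[Theorem~13.1]{Hem76}. So its image has finite index, and non-peripheral elements stay non-peripheral.
\item[(S3)] If $\Sigma$ carries an arational measured foliation, then every non-peripheral element is loxodromic in the tree dual to some essential curve.
\end{enumerate}
For (S3), recall that the only surface with $\chi=-1$ carrying such a foliation is the one-holed torus (see \cite{EGPS} for the non-orientable ones). This surface, and every surface with $\chi\leq-2$, has an essential curve and a pseudo-Anosov homeomorphism \cite{Pen88}. The iterates of the curve eventually cross any given non-peripheral closed geodesic.

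\section{The main theorem}\label{sec:main}

We first recall the terminology of \cite{Fio26} needed for the precise statement.

\begin{defn}\label{def:QH}
Let $S$ be a simplicial $G$--tree relative to $\cH$, and let $x$ be a vertex with stabiliser $Q$. Suppose that $F\lhd Q$ and $Q/F=\pi_1\Sigma$, for a compact hyperbolic surface $\Sigma$ that is not a pair of pants. The \emph{full peripheral} subgroups of $Q$ are $F$ and the preimages of the boundary subgroups. We call $x$ an \emph{optimal QH vertex with fibre $F$, relative to $\cH$}, if:
\begin{itemize}
\item the stabiliser of each edge at $x$ is full peripheral;
\item each component of $\partial\Sigma$ corresponds in this way to at most one $Q$--orbit of edges at $x$;
\item $H\cap Q$ has peripheral image in $\pi_1\Sigma$ for all $H\in\cH$.
\end{itemize}
A full peripheral subgroup is then \emph{fake} if it is not the stabiliser of an edge at $x$. An \emph{essential} subgroup is the preimage in $Q$ of the cyclic group carried by an essential curve.
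\end{defn}

Letting $S$, $x$ and the fibre $F\in\cF$ vary, we obtain the families $\Per(\cF,\cH)$ of full peripheral subgroups and $\Ess(\cF,\cH)$ of essential subgroups. The family $\AbE(\cF)$ consists of the subgroups $E\leq G$ having a normal subgroup $F\in\cF$ with $E/F\cong\Z^k$, for some $k\geq1$. An arc is \emph{stable} if its sub-arcs all have the same stabiliser.

\begin{thm}\label{thm:main}
In the setting of Theorem~\ref{thmA}, suppose that $T$ is not a point.
\begin{enumerate}
\item The stabilisers of stable arcs form finitely many conjugacy classes.
\item Branch points, directions at branch points, and points $p$ with $G_p\notin\cF$ each form finitely many orbits.
\item Let $p\in T$.
\begin{enumerate}
\item The group $G_p$ is finitely generated.
\item Unless $G_p$ lies in $\cF$ or is a fake element of $\Per(\cF,\sE)$, it is the stabiliser of a vertex $w$ in an $(\Fi\cup\Per(\cF,\sE),\sE)$--splitting of $G$. Moreover, each edge at $w$ with stabiliser outside $\Fi$ leads to an optimal QH vertex with fibre in $\cF$, relative to $\sE$.
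\end{enumerate}
\item Every subgroup $H\notin\sE$ is non-elliptic in some $(\Fi\cup\Ess(\cF,\sE)\cup\AbE(\cF),\sE)$--splitting of $G$. The family $\AbE(\cF)$ can be omitted unless $H$ preserves a line of $T$ whose $G$--stabiliser acts on it indiscretely.
\end{enumerate}
\end{thm}

Theorem~\ref{thmA} follows at once, being trivial when $T$ is a point. From now on we work under the hypotheses of Theorem~\ref{thm:main}. Set $\cA:=\Fi\cup\Ess(\cF,\emptyset)$ and let $C$ be given by Lemma~\ref{lem:acc}. By (iii), the stabiliser of a direction of $T$ equals that of every short enough arc representing it. In particular, it lies in $\cF$.

We now state what we need from Rips theory. A \emph{morphism} of $\R$--trees is a map under which every arc is a finite union of isometrically embedded sub-arcs.

\medskip\noindent
{\bf (R1) Approximations} (\cite{LP97}, \cite[Section~1]{Gui08}). As $G$ is finitely presented, there are minimal geometric $G$--trees $\cG_n$ and compatible, equivariant, surjective morphisms $f_n^m\colon\cG_n\to\cG_m$ (for $n\leq m$) and $f_n\colon\cG_n\to T$ with the following property. For each finite subtree $L\sq\cG_k$, the map $f_n$ is isometric on $f_k^n(L)$ for all large $n$.

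\medskip\noindent
{\bf (R2) Pieces} (\cite[Section~1.6 and Proposition~1.25]{Gui08}). Each $\cG_n$ is covered by a $G$--invariant family of closed non-degenerate subtrees, called \emph{pieces}. Two pieces share at most one point, and each arc is covered by finitely many pieces. We write $Q_Y$ and $K_Y$ for the setwise and pointwise stabilisers of a piece $Y$. There are two kinds of pieces.
\begin{itemize}
\item A \emph{simplicial} piece is an arc with no branch point in its interior. After merging such arcs, we may assume that their endpoints are branch points, unless $\cG_n$ is a line.
\item In an \emph{indecomposable} piece $U$, the $Q_U$--translates of any arc cover $U$. The group $Q_U$ is finitely generated, acts minimally on $U$ with dense orbits, and contains an element that is loxodromic in $T$. Each $f_n^m(U)$ lies in an indecomposable piece. By (iii), all arcs of $f_n(U)$ have the same stabiliser.
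\end{itemize}

\medskip
A piece $Y\sq\cG_n$ is \emph{saturated} if it contains an arc $I$ on which $f_n$ is isometric, with $G_I=G_{f_n(I)}$. In this case \emph{every arc of $Y$ has stabiliser $K_Y=G_I\in\cF$}. This is clear for a simplicial piece. For an indecomposable one, $G_I$ is the stabiliser of every arc of $f_n(Y)$. So it contains all arc-stabilisers of $Y$ and is normalised by $Q_Y$. It therefore fixes all $Q_Y$--translates of $I$, and these cover $Y$.

\medskip\noindent
{\bf (R3) Types} (\cite[Remark~1.29 and Proposition~A.6]{Gui08}, \cite[Proposition~7.2]{Gui98}). Let $U$ be a saturated indecomposable piece. The group $\Gamma_U:=Q_U/K_U$ acts on $U$ with trivial arc-stabilisers, and it is torsion-free by (ii). One of the following holds.
\begin{itemize}
\item \emph{Axial type.} $U$ is a line and $\Gamma_U\cong\Z^k$, with $k\geq2$, acts freely by translations.
\item \emph{Surface type.} $\Gamma_U=\pi_1\Sigma$ and $U$ is dual to an arational measured foliation on the compact hyperbolic surface $\Sigma$. The non-trivial point-stabilisers are the boundary subgroups.
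\item \emph{Exotic type.} $\Gamma_U=P_1*\dots*P_k*F_r$, where $F_r$ is free of rank $r$ and the $P_i$ represent the conjugacy classes of non-trivial point-stabilisers.
\end{itemize}

\medskip
Let $\sE_n$ be the family of subgroups elliptic in $\cG_n$, so that $\sE_n\sq\sE_{n+1}\sq\sE$. The \emph{skeleton} $\cD_n$ is the bipartite tree whose vertices are the pieces of $\cG_n$ and the points lying in two or more pieces, with an edge $(x,Y)$ whenever $x\in Y$. It is minimal \cite[Lemma~4.9]{Gui04} and relative to $\sE_n$. It stays relative to $\sE_n$ if we blow up a vertex $U$ using a $Q_U$--tree in which the point-stabilisers of $U$ are elliptic. A saturated piece $U$ of surface type is an optimal QH vertex of $\cD_n$ with fibre $K_U$, relative to $\sE_n$, because each boundary subgroup fixes exactly one point of $U$.

\begin{lem}\label{lem:lift}
Let $L\sq T$ be a finite subtree. For large $n$, there are isometric embeddings $s_n\colon L\to\cG_n$ with $f_ns_n={\rm id}$ and $s_m=f_n^ms_n$, such that the following hold.
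\begin{enumerate}
\item For each $g\in G$ and all large $n$, we have $d(s_nx,gs_ny)=d(x,gy)$ for all $x,y\in L$.
\item For each direction $d$ of $L$ and all large $n$, the direction $s_n(d)$ lies in a saturated piece $Y$ with $K_Y=G_d$.
\end{enumerate}
In particular, each finitely generated member of $\sE$ lies in $\sE_n$ for large $n$.
\end{lem}

\begin{proof}
Choose a finite subtree $L_0\sq\cG_0$ with $L\sq f_0(L_0)$. For large $n$, the map $f_n$ is isometric on $f_0^n(L_0)$, and we let $s_n$ be its inverse over $L$. Applying (R1) to the convex hull of $L_0\cup gL_0$ gives (1), and (1) gives the last assertion.

For (2), represent $d$ by an arc $J\sq L$ with $G_J=G_d$. This group is finitely generated, so it fixes $s_n(J)$ for large $n$. An initial sub-arc $I$ of $s_n(J)$ lies in a piece, and $G_d\leq G_I\leq G_{f_n(I)}=G_d$.
\end{proof}

For an indecomposable piece $U$, let $c(U)$ be the number of $Q_U$--orbits of directions of $U$ at branch points of $U$. We compare it with the size of a splitting.

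\begin{lem}\label{lem:ZU}
Let $U$ be a saturated piece of surface or exotic type. Then $Q_U$ has a splitting $Z_U$ over $\cA$, relative to the point-stabilisers of $U$, with $c(U)\leq12\,b(Z_U)$. In the exotic case, $Z_U$ has edge-stabilisers $K_U$ and the same elliptic subgroups as $U$.
\end{lem}

\begin{proof}
Suppose that $U$ is exotic. Take the graph of groups with a trivial central vertex, $r$ loops, and $k$ edges leading to the $P_i$. Its Bass--Serre tree $Z_U$ has $b(Z_U)\geq k+r-1$. For $x\in U$, let $v(x)$ be the number of orbits of directions at $x$ under its stabiliser in $\Gamma_U$. Put $i(x)=v(x)-2$ if this stabiliser is trivial, and $i(x)=v(x)$ otherwise. The index inequality of Gaboriau--Levitt and Horbez \cite[Section~4]{Hor17} states that the sum of the $i(x)$ over all orbits is at most $2(k+r)-2$. We have $i\geq0$ everywhere and $v\leq3i$ at branch points. Hence $c(U)\leq6(k+r-1)$.

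Suppose that $U$ is of surface type. Then $c(U)$ is the total number of sides of the complementary regions of the corresponding geodesic lamination. These regions are ideal polygons and crowns, and one with $j$ sides has area at least $j\pi/3$. So $c(U)\leq6|\chi(\Sigma)|$. Let $Z_U$ be dual to a maximal system of disjoint, non-parallel essential curves. It has $b(Z_U)\geq 1$ curves, and they cut $\Sigma$ into subsurfaces with $\chi=-1$. Hence $|\chi(\Sigma)|\leq b(Z_U)+1\leq2b(Z_U)$.
\end{proof}

\begin{prop}\label{prop:count}
In each $\cG_n$, at most $20C$ orbits of directions at branch points lie in saturated pieces.
\end{prop}

\begin{proof}
Consider a direction at a branch point $x$ of $\cG_n$, lying in a saturated piece $Y$.

Suppose first that $x$ is not a branch point of $Y$. Then $(x,Y)$ is an edge of $\cD_n$, and it accounts for at most two directions. Its stabiliser is $K_Y\in\cF$: an element of $Q_Y$ fixing $x$ has its square in $K_Y$, which is root-closed. A natural edge of $\cD_n$ has at most four edges, because every point-vertex of valence two is adjacent to an indecomposable piece, and the latter has infinite valence. So Lemma~\ref{lem:acc} leaves at most $8C$ orbits of such directions.

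The remaining directions form $\sum c(U)$ orbits, where $U$ ranges over representatives of the saturated pieces of surface and exotic type. Blow up $\cD_n$ at all these vertices, using the $Z_U$. Lemma~\ref{lem:acc} gives $\sum b(Z_U)\leq C$, so $\sum c(U)\leq12C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Take $k$ directions at branch points of $T$, in distinct orbits. Let $L$ be a finite subtree containing them, together with a tripod centred at each base point. For large $n$, Lemma~\ref{lem:lift} lifts them to directions at branch points of $\cG_n$ that lie in saturated pieces. The lifts are in distinct orbits, since $f_n$ is equivariant. So $k\leq20C$. If $p$ is not a branch point, it has two directions by minimality. The square of each element of $G_p$ then fixes a direction $d$ at $p$, so $G_p=G_d\in\cF$ by (ii). This proves (2).

Now take $k\geq2$ stable arcs with pairwise non-conjugate stabilisers. Then $T$ is not a line. For large $n$, neither is $\cG_n$, and Lemma~\ref{lem:lift} provides $k$ saturated pieces with these groups as pointwise stabilisers. The pieces lie in distinct orbits, and each contains a branch point of $\cG_n$ where it meets another piece. Again $k\leq20C$, which proves (1).
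\end{proof}

We turn to the second part of the proof. By (iii), every member of $\Fi$ fixes a stable arc. By part~(1) and Lemma~\ref{lem:lift}, we thus have $\Fi\sq\sE_n$ for large $n$. Let $b_n$ be the largest value of $b$ on minimal $(\Fi,\sE_n)$--trees, the one-point tree included. It is finite by Lemma~\ref{lem:acc}, and it is non-increasing in $n$. After discarding finitely many $\cG_n$, we may assume that
\[ \Fi\sq\sE_0 \qquad\text{and}\qquad b_n=b_0\ \text{ for all } n. \]
Call a minimal $(\Fi,\sE_0)$--tree $S$ \emph{maximal} if $b(S)=b_0$. Its vertex groups are finitely generated, by (ii).

\begin{lem}\label{lem:max}
Let $S$ be a maximal tree.
\begin{enumerate}
\item Let $V$ be a vertex group of $S$, and let $X$ be a simplicial $G$--tree relative to $\sE_0$. If an edge $\varepsilon\sq X$ lies on the axis of an element of $V$, then $V\cap G_\varepsilon\neq V\cap F$ for all $F\in\Fi$.
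\item The tree $S$ is relative to $\sE_n$ for every $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $V=G_v$. Each $F\in\Fi$ is elliptic in $S$. So either $F\leq V$, or $V\cap F=G_e\cap F$, where $e$ is the first edge on the path from $v$ to $\Fix(F)$. In both cases $V\cap F\in\Fi$.

Suppose now that $V\cap G_\varepsilon\in\Fi$. Collapse the edges of $X$ outside $V\cdot\varepsilon$, and let $Z$ be the minimal $V$--subtree of the result. This is a splitting of $V$ over $\Fi$. All members of $\sE_0$ contained in $V$ are elliptic in $Z$, including the stabilisers of the edges at $v$. Blowing up $v$ gives an $(\Fi,\sE_0)$--splitting with $b>b_0$, a contradiction.

(2) Let $S'$ be a minimal $(\Fi,\sE_n)$--tree with $b(S')=b_n$. It is maximal too. Apply (1) to $S'$, with $X=S$. The vertex groups of $S'$ contain no element that is loxodromic in $S$. Being finitely generated, they are elliptic in $S$, and hence so are the members of $\sE_n$.
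\end{proof}

Fix a maximal tree $S$ for the rest of the article. Given a vertex group $V$ of $S$, a \emph{$V$--piece} of $\cG_n$ is a saturated piece $U$ of axial or surface type with $Q_U\leq V$.

\begin{lem}\label{lem:Vpiece}
Let $V$ be a vertex group of $S$. Let $g\in V$ be loxodromic in $\cG_n$, and let $Y$ be a saturated piece sharing an arc with its axis.
\begin{enumerate}
\item If $g\notin Q_Y$, then the axis meets $Y$ in an arc $[x,y]$. There are $a,b\in V\cap Q_Y$, fixing $x$ and $y$ respectively, with $ab$ loxodromic.
\item The piece $Y$ is a $V$--piece. If it is axial, then $Q_Y=V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The axis has no ray in $Y$, as otherwise $gY=Y$. The successive pieces along it trace out an axis for $g$ in $\cD_n$, which contains the edges $(x,Y)$ and $(y,Y)$. By Lemma~\ref{lem:max}(1), the $V$--stabiliser of neither edge equals $V\cap K_Y$. So there are $a,b\in(V\cap Q_Y)\setminus K_Y$ fixing $x$ and $y$ respectively. They fix no other point of $Y$, so $ab$ is loxodromic.

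(2) Whether or not $g\in Q_Y$, we now have a loxodromic element $h\in V\cap Q_Y$. So $Y$ is not simplicial. Suppose that $Y$ is exotic, and blow up $\cD_n$ using $Z_Y$. The axis of $h$ in the new tree contains an edge with stabiliser $K_Y$, contradicting Lemma~\ref{lem:max}(1). Thus $Y$ is of axial or surface type.

The group $\Gamma_Y$ acts on the non-empty subtree of $S$ fixed by $K_Y$. The edge-stabilisers of this action are elliptic in $Y$, since $\Fi\sq\sE_n$. The point-stabilisers of $Y$ are elliptic in this action, by Lemma~\ref{lem:max}(2). So the action has a fixed vertex: use (S1) in the surface case, and the fact that $\Z^k$ has no free splitting for $k\geq2$ in the axial case. Since $h\in V\cap Q_Y$ fixes no edge of $S$, the stabiliser of this vertex is $V$. Hence $Q_Y\leq V$.

Finally, suppose that $Y$ is axial and that there exists $q\in V\setminus Q_Y$. In $\cD_n$, the elements $h$ and $qhq^{-1}$ fix only the vertices $Y$ and $qY$ respectively. The axis of their product contains an edge at $Y$, whose stabiliser is $K_Y$. This again contradicts Lemma~\ref{lem:max}(1).
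\end{proof}

The next observation takes the place of a stabilisation theorem.

\begin{lem}\label{lem:persist}
Let $U$ be a $V$--piece of $\cG_n$ and let $m\geq n$. Then $f_n^m(U)$ lies in a $V$--piece $U'$ with $Q_{U'}=Q_U$, and every element of $Q_U$ that is loxodromic in $U$ is loxodromic in $U'$. Distinct $V$--pieces $U$ yield distinct pieces $U'$.
\end{lem}

\begin{proof}
Let $U'$ be the piece containing $f_n^m(U)$, so that $Q_U\leq Q_{U'}$. If an arc $I$ shows that $U$ is saturated, then $f_n^m(I)$ does the same for $U'$, and $K_{U'}=K_U$. By (R2), some $h\in Q_U\leq V$ is loxodromic in $T$, hence also in $U$ and $U'$. So $U'$ is a $V$--piece, by Lemma~\ref{lem:Vpiece}.

Since $\Gamma_U\leq\Gamma_{U'}$, the two pieces have the same type. In the axial case, $\Gamma_U$ is normal in $\Gamma_{U'}$ and all non-trivial elements are loxodromic. In the surface case, peripheral elements of $\Gamma_U$ are elliptic in $U'$, hence peripheral in $\Gamma_{U'}$. By (S2), the index is finite and loxodromic elements stay loxodromic.

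In both cases, for each $q\in Q_{U'}$, some positive power of $h$ lies in $qQ_Uq^{-1}$. Its axis lies in $U\cap qU$, so $qU=U$. Thus $Q_{U'}=Q_U$. The last assertion follows, since $U$ is the only piece preserved by $h$.
\end{proof}

\begin{prop}\label{prop:same}
The following hold for all large $n$.
\begin{enumerate}
\item Each vertex group $V$ of $S$ either is elliptic in $\cG_n$, or preserves a closed subtree $Y_V\sq\cG_n$ that is a union of $V$--pieces.
\item An element of $G$ is loxodromic in $\cG_n$ if and only if it is loxodromic in $T$.
\item A subgroup with no such element is elliptic in $\cG_n$. In particular, $\sE_n=\sE$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} There are finitely many orbits of vertices in $S$, so it suffices to prove (1) for one group $V$. If $V\in\sE$, then Lemma~\ref{lem:lift} applies. Otherwise, pick a point $x$ in the minimal $V$--subtree of $T$. Let $L$ be the convex hull of $x$ and its images under a finite generating set of $V$, and let $s_n$ be given by Lemma~\ref{lem:lift}.

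Each direction $d$ of $L$ is represented by an arc in the axis of some $g\in V$. For large $n$, the map $s_n$ takes this arc into the axis of $g$ in $\cG_n$. This follows from Lemma~\ref{lem:lift}(1), as translation lengths in $\cG_n$ are at least those in $T$. Also, $s_n(d)$ lies in a saturated piece, which is a $V$--piece by Lemma~\ref{lem:Vpiece}. So $d$ is represented by an arc $J_d\sq L$ such that $s_n(J_d)$ lies in a $V$--piece for some $n$. By Lemma~\ref{lem:persist}, the same holds for all larger $n$.

The arcs $J_d$ based at a point of $L$ cover a neighbourhood of that point, so finitely many $J_d$ cover $L$. Thus, for large $n$, finitely many $V$--pieces cover $s_n(L)$. Moreover, $s_n(L)$ contains $s_nx$ and its images under the generators of $V$. The $V$--translates of these pieces therefore form a subtree $Y_V$. It is closed because each arc of $\cG_n$ is covered by finitely many pieces.

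\smallskip
\emph{Step 2.} Fix $n$ for which (1) holds. Elements loxodromic in $T$ are loxodromic in $\cG_n$. Suppose that $g$ is loxodromic in $\cG_n$ but elliptic in $T$. Then $g$ is elliptic in some $\cG_m$ with $m>n$. By Lemma~\ref{lem:max}(2), it lies in a vertex group $V$ of $S$, and so its axis lies in $Y_V$. By Lemma~\ref{lem:persist}, it preserves no $V$--piece.

The axis is therefore a concatenation of arcs $[x_i,x_{i+1}]$, for $i\in\Z$, lying in $V$--pieces $U_i$ with $U_i\neq U_{i+1}$. Set $x_i':=f_n^m(x_i)$, and let $U_i'$ be the piece containing $f_n^m(U_i)$. Lemma~\ref{lem:Vpiece}(1) gives elements of $Q_{U_i}$ that fix $x_i$ and $x_{i+1}$ and have a loxodromic product. By Lemma~\ref{lem:persist}, this product is still loxodromic in $U_i'$, so $x_i'\neq x_{i+1}'$. The same lemma gives $U_i'\neq U_{i+1}'$. Hence the arcs $[x_i',x_{i+1}']\sq U_i'$ concatenate to a line along which $g$ translates. This contradiction proves (2).

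\smallskip
\emph{Step 3.} Let $H$ have no element that is loxodromic in $\cG_n$. Each finitely generated $E\leq H$ is then elliptic in $\cG_n$. If some $E$ lies in no member of $\Fi$, it fixes no arc of $\cG_n$. Its unique fixed point is then fixed by $\langle E,h\rangle$ for every $h\in H$, and so by $H$. Otherwise, by (iii), each $E$ lies in a smallest member $\overline E\in\Fi$, and we can choose $E$ with $\overline E$ maximal. Then $\overline{\langle E,h\rangle}=\overline E$ for all $h\in H$. So $H\leq\overline E$, which is elliptic in $\cG_n$.
\end{proof}

Fix $n$ as in Proposition~\ref{prop:same}. Both $S$ and $\cD_n$ are now relative to $\sE$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
For each vertex group $V\notin\sE$ of $S$, up to conjugacy, form the following $V$--tree. Its vertices are the pieces of $Y_V$ and \emph{all} the points of $Y_V$, with an edge $(x,U)$ whenever $x\in U$. Every member of $\sE$ contained in $V$ fixes a point-vertex. Blow up $S$ using these trees, attaching the edges of $S$ at point-vertices. Call the result $\widehat\Delta$, and let $\Delta$ be its minimal subtree, or its fixed vertex if $G$ is elliptic. The following properties hold by construction.
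\begin{itemize}
\item Every member of $\sE$ fixes a vertex of $\widehat\Delta$ whose stabiliser lies in $\sE$.
\item An edge with stabiliser outside $\Fi$ has the form $(x,U)$, with $U$ of surface type, and its stabiliser is the preimage of a boundary subgroup. In particular, all edge-stabilisers are finitely generated and lie in $\sE$.
\item A vertex $U$ has stabiliser $Q_U\notin\sE$, which fixes no edge, so $U$ lies in $\Delta$. If $U$ is of surface type, it is an optimal QH vertex of $\Delta$ with fibre $K_U\in\cF$, relative to $\sE$.
\end{itemize}

Let $p\in T$. If $G_p\in\cF$, there is nothing to prove. Otherwise $p$ is the only point of $T$ fixed by $G_p$, so $G_p$ is maximal in $\sE$. Hence $G_p=G_w$ for a vertex $w\in\widehat\Delta$.

If $w\in\Delta$, then $\Delta$ is the splitting required in (3b). Its edge groups are finitely generated, so $G_p$ is finitely generated.

If $w\notin\Delta$, then $G_p$ is the stabiliser of the first edge on the path from $w$ to $\Delta$. In particular, it is finitely generated. Since $G_p$ fixes no arc of $T$, it is not in $\Fi$, so this edge is $(w,U)$ with $U$ of surface type. The group $G_p$ fixes no other point of $U$, hence no edge of $\Delta$ at $U$. It is thus a fake element of $\Per(\cF,\sE)$.
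\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
If $H$ is non-elliptic in $S$, we are done. Otherwise $H$ lies in a vertex group $V$. By Proposition~\ref{prop:same}, some $g\in H$ is loxodromic in $T$, and its axis in $\cG_n$ shares an arc with a $V$--piece $U$. We choose a one-edge splitting $Z$ of $Q_U$, relative to the point-stabilisers of $U$, such that the axis of $g$ crosses an edge of $Z$ once $\cD_n$ is blown up at $U$. Collapsing all edges outside the translates of $Z$ then gives a splitting of $G$ relative to $\sE$ in which $H$ is non-elliptic.

Suppose that $U$ is of surface type. If $g\in Q_U$, set $h:=g$. Otherwise set $h:=ab$, with $a,b,x,y$ as in Lemma~\ref{lem:Vpiece}(1). By (S3), $h$ is loxodromic in the tree $Z$ dual to some essential curve, whose edge-stabilisers lie in $\Ess(\cF,\sE)$. If $h=g$, this suffices. If $h=ab$, then $a$ and $b$ have no common fixed point in $Z$. So the edges $(x,U)$ and $(y,U)$ are attached at distinct vertices of $Z$, and the axis of $g$ crosses an edge of $Z$.

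Suppose that $U$ is axial. Then $H\leq V=Q_U$, by Lemma~\ref{lem:Vpiece}(2). Choose an epimorphism $\Gamma_U\to\Z$ that does not kill $g$, and let $Z$ be the corresponding line. Its edge-stabiliser lies in $\AbE(\cF)$. It remains to check that this case is the exception allowed in the statement. The axis of $g$ in $T$ lies in $\Fix(K_U)$, so it is preserved by the abelian group $\Gamma_U\cong\Z^k$. This group acts freely on it, because $\sE=\sE_n$. As $k\geq2$, the group $H$ preserves a line whose $G$--stabiliser acts on it indiscretely.
\end{proof}

\end{document}
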